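\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\qed}{{\hfill$\Box$}}
\def\pf{\noindent {\it Proof.} }
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\numberwithin{equation}{section}

\title{Positivity and Divisibility of $q$-Binomial Sums\\ with Powers of $q$-Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n_1,\ldots,n_m$ be positive integers, $n_{m+1}=n_1$, and $r\geq 0$. We prove that
$$
\frac{1}{[n_1]}{n_1+n_m\brack n_1}^{-1}\sum_{k=1}^{n_1}[2k][k]^{2r}q^{jk^2-(r+1)k}
\prod_{i=1}^m{n_i+n_{i+1}\brack n_i+k}
$$
is a Laurent polynomial in $q$ for every integer $j$, with nonnegative coefficients for $0\leq j\leq m$. We also treat the corresponding sums of $q$-Narayana numbers and of entries of the $q$-Catalan triangle. This decides four conjectures of Guo and Wang: two are true, one is false, and one is true as to divisibility but false as to positivity. In addition we prove a positivity conjecture of Guo and Jiang on the alternating sums
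$$
\frac{1}{C_n(q)}\sum_{k=-n}^{n}(-1)^kq^{jk^2+{k\choose 2}}N_q(2n+1,n+k+1)^m .
$$
\end{abstract}

\section{Introduction}
It is classical that the odd moments of half a row of Pascal's triangle are polynomial multiples of its middle entry; see Tuenter~\cite{Tuenter}. The first three cases are
\begin{align*}
\sum_{k=1}^n k{2n\choose n+k}&=\frac n2{2n\choose n},\\[5pt]
\sum_{k=1}^n k^3{2n\choose n+k}&=\frac {n^2}2{2n\choose n},\\[5pt]
\sum_{k=1}^n k^5{2n\choose n+k}&=\frac {n^2(2n-1)}2{2n\choose n}.
\end{align*}
Guo and Zeng~\cite{GZ10} showed that a factor of this kind survives when the binomial coefficient is replaced by a cyclic product of binomial coefficients. For alternating sums the same phenomenon had been found by Calkin~\cite{Calkin} and by Guo, Jouhet and Zeng~\cite{GJZ}.

Guo and Wang~\cite{GW1} gave $q$-analogues of the results of~\cite{GZ10}. To describe them, put
$$
[n]=\frac{1-q^n}{1-q},\qquad [n]!=[1][2]\cdots[n],\qquad {n\brack k}=\frac{[n]!}{[k]!\,[n-k]!},
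$$
with $1/[n]!=0$ for $n<0$. Write $\LL=\mathbb{Z}[q,q^{-1}]$, and let $\LL^+$ be the set of elements of $\LL$ with nonnegative coefficients. For integers $r\geq0$ and $j$, the part of $2k^{2r+1}$ is played by the weight
\begin{equation}\label{eq:W}
W_{r,j}(k)=[2k][k]^{2r}q^{jk^2-(r+1)k},
\end{equation}
which for $j=0$ goes back to the $q$-analogues of power sums in~\cite{Schlosser,GZ05}.

The paper~\cite{GW1} closes with four conjectures, numbered 6.1--6.4. Each asserts that a certain quotient belongs to $\LL$ for all integers $j$, and to $\LL^+$ for $j$ in a given interval. We decide all four. Unless stated otherwise, $n_1,\ldots,n_m$ are positive integers, $n_{m+1}=n_1$, $r\geq 0$, and $j\in\mathbb{Z}$. Our first result is Conjecture~6.3.

\begin{thm}\label{thm:bin}
The expression
\begin{equation}\label{eq:S}
\frac{1}{[n_1]}{n_1+n_m\brack n_1}^{-1}\sum_{k=1}^{n_1}W_{r,j}(k)\prod_{i=1}^m{n_i+n_{i+1}\brack n_i+k}
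\end{equation}
belongs to $\LL$ for every $j$, and to $\LL^+$ for $0\leq j\leq m$.
\end{thm}

Guo and Wang proved that \eqref{eq:S} belongs to $\LL$ when $0\leq j\leq m$.

We turn to the $q$-Narayana numbers $N_q(n,k)=\frac1{[n]}{n\brack k}{n\brack k-1}$. It is convenient to write them as
$$
\NN(a,b)=N_q(a+b+1,a+1)=\frac{[a+b]!\,[a+b+1]!}{[a]!\,[a+1]!\,[b]!\,[b+1]!}.
$$
These are polynomials with nonnegative integer coefficients~\cite{FH,Branden}. Set
$$
\Psi(k)=\prod_{i=1}^m\NN(n_i+k,\,n_{i+1}-k).
$$
Conjecture~6.4 says that
\begin{equation}\label{eq:conj64}
\frac{1}{[n_1]}{n_1+n_m\brack n_1}^{-1}\sum_{k=1}^{n_1}W_{r,j}(k)\Psi(k)
\end{equation}
belongs to $\LL$ for every $j$ and to $\LL^+$ for $0\leq j\leq 2m$. Conjecture~6.2 is its case $n_1=\cdots=n_m$, in which membership in $\LL$ was known for $0\le j\le 2m$ \cite{GW1}. We shall see in Proposition~\ref{prop:counter} that Conjecture~6.4 is false, even at $q=1$. It becomes true after a change of the normalizing factor.

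\begin{thm}\label{thm:nar}
The expression
\begin{equation}\label{eq:T}
\frac{[n_1-1]!\,[n_1]!\,[2n_m+1]!}{[n_1+n_m]!\,[n_1+n_m+1]!}\sum_{k=1}^{n_1}W_{r,j}(k)\Psi(k)
\end{equation}
belongs to $\LL$ for every $j$, and to $\LL^+$ for $0\leq j\leq 2m$.
\end{thm}

The quotient of \eqref{eq:conj64} by \eqref{eq:T} is $1$ if $n_m=n_1$, and $1+q^{n_1}$ if $n_m=n_1-1$. Hence we obtain:

\begin{cor}\label{cor:nar}
Conjecture~{\rm 6.4} of~{\rm\cite{GW1}} holds whenever $n_1-n_m\in\{0,1\}$. In particular, Conjecture~{\rm 6.2} of~{\rm\cite{GW1}} is true.
\end{cor}

There is an alternating companion of Theorem~\ref{thm:nar}. Let $C_n(q)=\frac1{[n+1]}{2n\brack n}$ be the $q$-Catalan number. Guo and Jiang~\cite{GJ} proved that
\begin{equation}\label{eq:GJ}
\frac{1}{C_n(q)}\sum_{k=-n}^{n}(-1)^kq^{jk^2+{k\choose 2}}N_q(2n+1,n+k+1)^m
\end{equation}
is a polynomial for $0\leq j\leq 2m-1$, and conjectured that its coefficients are nonnegative \cite[Conjecture~3.2]{GJ}. This is the case $n_1=\cdots=n_m=n$ of the next theorem.

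\begin{thm}\label{thm:alt}
For $0\leq j\leq 2m-1$, the expression
$$
\frac{[n_1]!\,[n_1+1]!\,[2n_m+1]!}{[n_1+n_m]!\,[n_1+n_m+1]!}\sum_{k=-n_1}^{n_1}(-1)^kq^{jk^2+{k\choose 2}}\Psi(k)
$$
is a polynomial in $q$ with nonnegative integer coefficients.
\end{thm}

The remaining conjecture concerns the $q$-Catalan triangle and the $q$-super Catalan numbers,
$$
B_{n,k}(q)=\frac{[k]}{[n]}{2n\brack n-k},\qquad A_{m,n}(q)=\frac{[2m]!\,[2n]!}{[m+n]!\,[m]!\,[n]!}.
$$
Let $m,n,s,t$ be positive integers, let $r\geq0$ with $r+s+t$ odd, and put
\begin{equation}\label{eq:Sigma}
\Sigma=\sum_{k=1}^{m}(1+q^k)[k]^rq^{jk^2-(r+s+t+1)k/2}B_{m,k}(q)^sB_{n,k}(q)^t .
\end{equation}
Conjecture~6.1 says that $\Sigma/A_{m,n}(q)$ belongs to $\LL$ for every $j$ and to $\LL^+$ for $0\leq j\leq s+t$.

\begin{thm}\label{thm:cat}
We have $\Sigma/A_{m,n}(q)\in\LL$ for every integer $j$. If $s=t=1$ and $0\leq j\leq 2$, then $\Sigma/A_{m,n}(q)\in\LL^+$. For every pair $(s,t)$ with $s+t\geq3$, there are $m,n,r$ for which $\Sigma/A_{m,n}(q)$ with $j=0$ has a negative coefficient.
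\end{thm}

As in~\cite{GJZ,GW1}, we shorten the products by the $q$-Chu--Vandermonde formula, which is a form of Bailey's lemma~\cite{Andrews84}. (For other recent positivity results on alternating $q$-binomial sums, see Liu~\cite{Liu}.) Guo and Wang handle the case $m=1$ by a recurrence containing a minus sign, and they reach the Narayana sums by taking a greatest common divisor of several divisors. Neither step keeps track of signs. We replace the first by Newton interpolation at the nodes $q^{-k}[k]^2$. We replace the second by removing the factors in pairs, from the inside out, so that each division by a $q$-integer takes place within a single $q$-Narayana number.

Section~\ref{sec:lem} collects the identities that we need, and the theorems are proved in Section~\ref{sec:proof}. In Section~\ref{sec:small} we work out small cases, which disprove Conjecture~6.4 and show that the ranges of $j$ in Theorems~\ref{thm:bin} and~\ref{thm:nar} cannot be enlarged. Section~\ref{sec:rem} gives a refinement and two questions.

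\section{Some Auxiliary Lemmas}\label{sec:lem}
For $l\geq0$ and $k\in\mathbb{Z}$ let
$$
\phi_l(k)=\frac1{[l+k]!\,[l-k]!},
$$
so that $\phi_l(k)=0$ for $|k|>l$. For $l,k\geq1$ let
$$
e_l(k)=[l-1]!\,[l]!\,\phi_l(k).
$$
We often omit the argument $k$. Put $\theta_0(a,b,l)=(a-l)(b-l)$ and $\theta_1(a,b,l)=l^2$. The first lemma is well known; both of its cases appear, with a shift, in~\cite[Section~4]{GW2}.

\begin{lem}\label{lem:merge}
For $a,b\geq0$ and $\varepsilon\in\{0,1\}$, we have
\begin{equation}\label{eq:merge}
q^{\varepsilon k^2}[a+b]!\,\phi_a\phi_b=\sum_{l=0}^{\min(a,b)}\frac{q^{\theta_\varepsilon(a,b,l)}}{[a-l]!\,[b-l]!}\,\phi_l .
\end{equation}
\end{lem}
\pf Both sides are even in $k$ and vanish for $|k|>\min(a,b)$, so let $0\leq k\leq\min(a,b)$. The two forms of the $q$-Chu--Vandermonde formula \cite[(3.3.10)]{Andrews} give
$$
{a+b\brack b-k}=\sum_l q^{(a-l)(b-l)}{a-k\brack l-k}{b+k\brack b-l}
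=\sum_l q^{l^2-k^2}{a-k\brack l-k}{b+k\brack b-l}.
$$
Now divide by $[a-k]!\,[b+k]!$. \qed

\medskip
The next lemma is what allows $j$ to be arbitrary.

\begin{lem}\label{lem:twist}
For $a\geq1$, the $\LL$-module spanned by the functions $e_1,\ldots,e_a$ is stable under multiplication by $q^{k^2}$ and by $q^{-k^2}$.
\end{lem}
\pf Take $\varepsilon=1$ in \eqref{eq:merge}, divide by $[a+b]!\,\phi_b$, and let $b\to\infty$ with $|q|<1$. Since
$$
\frac{[b+k]!\,[b-k]!}{[a+b]!\,[b-l]!}\longrightarrow(1-q)^{a-l},
$$
we obtain, for $k\geq1$,
$$
q^{k^2}e_a=\sum_{l=1}^{a}q^{l^2}(1-q)^{a-l}{a-1\brack l-1}\frac{[a]!}{[l]!}\,e_l .
$$
Thus multiplication by $q^{k^2}$ is given by a triangular matrix over $\LL$. Its diagonal entries $q^{l^2}$ are units, so the inverse matrix also has entries in $\LL$. \qed

\medskip
We now evaluate the basic sums
$$
M_{r,j}(l)=\sum_{k=1}^{l}W_{r,j}(k)\,e_l(k),\qquad l\geq1 .
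$$
Let $x_k=q^{-k}[k]^2$. Then $W_{r,j}(k)=q^{jk^2-k}[2k]\,x_k^r$, and
\begin{equation}\label{eq:diff}
x_l-x_k=q^{-l}[l-k][l+k].
\end{equation}
Let $\pi_i(x)=(x-x_0)(x-x_1)\cdots(x-x_{i-1})$, with $\pi_0=1$.

\begin{lem}\label{lem:newton}
For $l\geq1$ and $i\geq0$, we have
\begin{equation}\label{eq:U}
\sum_{k=1}^{l}q^{-k}[2k]\,\pi_i(x_k)\,e_l(k)=q^{-(i+1)l}\,\frac{[i]!\,[l]!}{[l-i]!}.
\end{equation}
\end{lem}
\pf Call the left-hand side $U_i(l)$. From $q^{l-k}[2k]=[l+k]-[l-k]$ we get
$$
q^{l-k}[2k]\phi_l(k)=\frac1{[l+k-1]!\,[l-k]!}-\frac1{[l+k]!\,[l-k-1]!}.
$$
The sum over $k$ telescopes and gives $U_0(l)=q^{-l}$.

By \eqref{eq:diff} we have $(x_l-x_k)\phi_l(k)=q^{-l}\phi_{l-1}(k)$, a relation also used in~\cite{GW1}. Writing $x_k-x_i=(x_l-x_i)-(x_l-x_k)$, we find
$$
U_{i+1}(l)=q^{-l}[l-i][l+i]\,U_i(l)-q^{-l}[l-1][l]\,U_i(l-1),
$$
where the last term is absent for $l=1$. If \eqref{eq:U} holds for $i$, it follows that
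$$
U_{i+1}(l)=q^{-(i+2)l}\,\frac{[i]!\,[l]!}{[l-i-1]!}\left([l+i]-q^{i+1}[l-1]\right).
$$
The last factor equals $[i+1]$, which completes the induction. \qed

\medskip
\noindent{\it Remark.} The nodes $q^{-k}(1-q^k)(1-q^{k+1})$ are the half-integer counterparts of the $x_k$. Interpolation at those nodes was used by Guo and Zeng~\cite{GZ05} to prove divisibility properties of $q$-Faulhaber coefficients, and sums like \eqref{eq:U} for those nodes are evaluated in \cite[Lemma~2.1]{GW2}.

\medskip
Let $h_n$ be the complete homogeneous symmetric polynomial of degree $n$, and put
$$
c_{r,i}(q)=h_{r-i}(x_0,x_1,\ldots,x_i),\qquad 0\leq i\leq r .
$$
These are $q$-analogues of the central factorial numbers. They lie in $\LL^+$, and $c_{r,0}=0$ for $r\geq1$ because $x_0=0$.

\begin{thm}\label{thm:base}
For $l\geq1$ and $r\geq0$, we have
\begin{align}
M_{r,0}(l)&=\sum_{i=0}^{r}c_{r,i}(q)\,q^{-(i+1)l}\,[i]!^2{l\brack i},\label{eq:M0}\\[5pt]
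M_{r,1}(l)&=q^{-2r-l}\,M_{r,0}(l)\big|_{q\to q^{-1}}.\label{eq:M1}
\end{align}
Moreover, $M_{r,j}(l)\in\LL$ for every $j$. For $j\in\{0,1\}$ we have $M_{r,j}(l)\in\LL^+$, and also $M_{r,j}(l)/[l]\in\LL^+$ if $r\geq1$.
\end{thm}
\pf Newton's interpolation formula reads $x^r=\sum_{i=0}^r c_{r,i}(q)\pi_i(x)$. Together with Lemma~\ref{lem:newton} it gives \eqref{eq:M0}.

Under $q\to q^{-1}$, the quantities $q^{-k}[2k]$, $x_k$ and $e_l(k)$ are multiplied by $q$, $q^2$ and $q^{k^2+l-1}$ respectively. This gives \eqref{eq:M1}.

The assertions for $j\in\{0,1\}$ follow from these two formulas and from $[i]{l\brack i}=[l]{l-1\brack i-1}$. For arbitrary $j$, Lemma~\ref{lem:twist} shows that $M_{r,j}(l)$ is an $\LL$-linear combination of $M_{r,0}(1),\ldots,M_{r,0}(l)$. \qed

\medskip
Let $d\geq0$. We call a function $f$ of $k\geq1$ \emph{$d$-positive} if, for each $j$ with $0\leq j\leq d$, the function $q^{jk^2}f(k)$ is a finite linear combination of the $e_l(k)$ with coefficients in $\LL^+$ independent of $k$.

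\begin{cor}\label{cor:pos}
If $f$ is $d$-positive, then $\sum_{k\geq1}W_{r,j}(k)f(k)$ belongs to $\LL$ for every $j$, and to $\LL^+$ for $0\leq j\leq d+1$.
\end{cor}
\pf Expanding $f$ writes the sum as an $\LL$-linear combination of the $M_{r,j}(l)$, which gives the first claim. For the second, write $j=j'+\varepsilon$ with $0\leq j'\leq d$ and $\varepsilon\in\{0,1\}$. Expanding $q^{j'k^2}f(k)$ writes the sum as an $\LL^+$-linear combination of the $M_{r,\varepsilon}(l)$. \qed

\medskip
The last lemma removes a pair $\phi_n\phi_{n+1}$ from a product. For $y\geq-1$ and $l\geq\max(0,-y)$ put
$$
E_{y,l}(k)=[y+l]!\,[y+l+1]!\,\phi_l(k).
$$
Thus $E_{-1,l}=e_l$. Whenever $y=-1$, it is understood that $k\geq1$ and that $l\geq1$.

\begin{lem}\label{lem:fold}
Let $n\geq1$, $h\geq0$, $y\geq-1$ and $\varepsilon,\eta\in\{0,1\}$. Then
\begin{align}
&q^{\varepsilon k^2}[y+n]!\,[y+n+1]!\,[2n+1]!\,\phi_n\phi_{n+1}\nonumber\\[5pt]
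&\qquad=\sum_{l\leq n}q^{\theta_\varepsilon(n,n+1,l)}\,\NN(y+l,n-l)\,E_{y,l},\label{eq:fold1}
\end{align}
and
\begin{align}
&q^{(\varepsilon+\eta)k^2}[y+n]!\,[y+n+1]!\,\phi_n\phi_{n+1}\,E_{n,h}\nonumber\\[5pt]
&\qquad=\sum_{l\leq u\leq\min(n,h)}q^{\theta_\varepsilon(n,h,u)+\theta_\eta(n+1,u,l)}
{n+h+1\brack h-u}{n-l\brack u-l}\NN(y+l,n-l)\,E_{y,l}.\label{eq:fold2}
\end{align}
\end{lem}
\pf Identity \eqref{eq:fold1} is \eqref{eq:merge} for $(a,b)=(n,n+1)$, multiplied by $[y+n]!\,[y+n+1]!$. If $y=-1$, the term $l=0$ of \eqref{eq:merge} vanishes because $k\geq1$.

For \eqref{eq:fold2}, recall that $E_{n,h}=[n+h]!\,[n+h+1]!\,\phi_h$. Apply \eqref{eq:merge} to $[n+h]!\,\phi_n\phi_h$, with summation index $u$. Then apply it to $[n+u+1]!\,\phi_{n+1}\phi_u$, with summation index $l$. Apart from the stated power of $q$, the coefficient of $\phi_l$ coming from the pair $(u,l)$ is
$$
\frac{[y+n]!\,[y+n+1]!\,[n+h+1]!}{[n-u]!\,[h-u]!\,[n+u+1]!\,[n+1-l]!\,[u-l]!}.
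$$
This equals
$$
{n+h+1\brack h-u}{n-l\brack u-l}\frac{[y+n]!\,[y+n+1]!}{[n-l]!\,[n-l+1]!},
$$
and the last fraction is $\NN(y+l,n-l)\,[y+l]!\,[y+l+1]!$. \qed

\section{Proof of the Theorems}\label{sec:proof}
\noindent{\it Proof of Theorem~\ref{thm:bin}.}
The expression \eqref{eq:S} is $\sum_{k\geq1}W_{r,j}(k)G(n_1,\ldots,n_m)$, where $G$ is the following function of $k$:
\begin{equation}\label{eq:G}
G(n_1,\ldots,n_m)=[n_1-1]!\,[n_m]!\prod_{i=1}^{m-1}[n_i+n_{i+1}]!\prod_{i=1}^m\phi_{n_i}.
\end{equation}
By Corollary~\ref{cor:pos} it is enough to show that this function is $(m-1)$-positive. For $m=1$ it is $e_{n_1}$.

Let $m\geq2$, and put $y=n_3$ if $m\geq3$ and $y=0$ if $m=2$. Applying \eqref{eq:merge} to $[n_1+n_2]!\,\phi_{n_1}\phi_{n_2}$ gives, for $k\geq1$ and $\varepsilon\in\{0,1\}$,
$$
q^{\varepsilon k^2}G(n_1,\ldots,n_m)=\sum_{l\geq1}q^{\theta_\varepsilon(n_1,n_2,l)}{n_1-1\brack l-1}{n_2+y\brack n_2-l}\,G(l,n_3,\ldots,n_m).
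$$
(For $\varepsilon=1$ this is the recurrence of \cite[Section~3]{GW1}.) The coefficients lie in $\LL^+$, and the claim follows by induction on $m$. \qed

\medskip
Theorems~\ref{thm:nar} and~\ref{thm:alt} come from a single expansion. For $y\geq-1$ put
\begin{align*}
F_y(n_1,\ldots,n_m)&=\frac{[y+n_1]!\,[y+n_1+1]!\,[2n_m+1]!}{[n_1+n_m]!\,[n_1+n_m+1]!}\,\Psi(k)\\[5pt]
&=[y+n_1]!\,[y+n_1+1]!\,[2n_m+1]!\\
&\qquad\times\prod_{i=1}^{m-1}[n_i+n_{i+1}]!\,[n_i+n_{i+1}+1]!\prod_{i=1}^m\phi_{n_i}\phi_{n_i+1}.
\end{align*}

\begin{thm}\label{thm:exp}
For $y\geq-1$ and $0\leq j\leq2m-1$, there exist polynomials $\gamma_l(q)$ with nonnegative integer coefficients, independent of $k$, such that
\begin{equation}\label{eq:exp}
q^{jk^2}F_y(n_1,\ldots,n_m)=\sum_{l\leq n_1}\gamma_l(q)\,E_{y,l}.
\end{equation}
\end{thm}
\pf We use induction on $m$, for all $y$ at once. The case $m=1$ is \eqref{eq:fold1}. For $m\geq2$ we have
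$$
F_y(n_1,\ldots,n_m)=[y+n_1]!\,[y+n_1+1]!\,\phi_{n_1}\phi_{n_1+1}\,F_{n_1}(n_2,\ldots,n_m).
$$
Write $j=j'+\varepsilon+\eta$ with $0\leq j'\leq2m-3$ and $\varepsilon,\eta\in\{0,1\}$. By the induction hypothesis, $q^{j'k^2}F_{n_1}(n_2,\ldots,n_m)$ is a combination of the $E_{n_1,h}$ with coefficients of the required kind. Apply \eqref{eq:fold2} with $n=n_1$ to each term. The new factors are nonnegative powers of $q$, $q$-binomial coefficients and $q$-Narayana numbers, so \eqref{eq:exp} follows. \qed

\medskip
\noindent{\it Proof of Theorem~\ref{thm:nar}.}
The expression \eqref{eq:T} is $\sum_{k\geq1}W_{r,j}(k)F_{-1}(n_1,\ldots,n_m)$. By Theorem~\ref{thm:exp}, the function $F_{-1}(n_1,\ldots,n_m)$ is $(2m-1)$-positive. Now use Corollary~\ref{cor:pos}. \qed

\medskip
\noindent{\it Proof of Theorem~\ref{thm:alt}.}
By the $q$-binomial theorem,
$$
\sum_{k=-l}^{l}(-1)^kq^{k\choose2}{2l\brack l+k}=(-1)^lq^{l+1\choose 2}\prod_{i=0}^{2l-1}(1-q^{i-l}),
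$$
which vanishes for $l\geq1$. Hence $\sum_k(-1)^kq^{k\choose2}E_{0,l}(k)$ is $1$ for $l=0$ and $0$ otherwise. Take $y=0$ in \eqref{eq:exp}, multiply by $(-1)^kq^{k\choose2}$, and sum over $k\in\mathbb{Z}$. We see that the expression in the theorem is $\gamma_0(q)$. \qed

\medskip
For Theorem~\ref{thm:cat} we need the $q$-Lucas theorem~\cite{Olive}. It states that if $q=\zeta$ is a primitive $d$-th root of unity, $A\geq0$, $B\in\mathbb{Z}$ and $0\leq a,b<d$, then
\begin{equation}\label{eq:lucas}
{Ad+a\brack Bd+b}={A\choose B}{a\brack b}.
\end{equation}

\noindent{\it Proof of Theorem~\ref{thm:cat}.}
Write $r+s+t=2\rho+1$. Since $(1+q^k)[k]^{2\rho+1}=[2k][k]^{2\rho}$, we have
\begin{equation}\label{eq:Sig2}
\Sigma=\frac{[2m]!^s\,[2n]!^t}{[m]^s[n]^t}\sum_{k\geq1}W_{\rho,j}(k)\,\phi_m^s\phi_n^t .
\end{equation}
In particular $\Sigma$ is symmetric in the pairs $(m,s)$ and $(n,t)$.

We begin with divisibility. The identity $[m+k]-q^k[m-k]=(1+q^m)[k]$ gives
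\begin{equation}\label{eq:B}
B_{m,k}(q)={2m-1\brack m-k}-q^k{2m-1\brack m-k-1},
\end{equation}
so $\Sigma\in\LL$. For $d\geq2$, the exponent of the $d$-th cyclotomic polynomial in $A_{m,n}(q)$ is
$$
\left\lfloor\frac{2m}d\right\rfloor+\left\lfloor\frac{2n}d\right\rfloor-\left\lfloor\frac{m+n}d\right\rfloor
-\left\lfloor\frac md\right\rfloor-\left\lfloor\frac nd\right\rfloor\in\{0,1\}.
$$
It therefore suffices to show that $\Sigma$ vanishes at a primitive $d$-th root of unity $\zeta$ whenever this exponent is $1$.

Apply Theorem~\ref{thm:bin}, in the form \eqref{eq:G}, to the sequence of $s$ copies of $m$ followed by $t$ copies of $n$. By \eqref{eq:Sig2}, it shows that
$$
[m]^{s-1}[n]^t\,\Sigma/A_{m,n}(q)\in\LL .
$$
This settles the case in which $d$ divides neither $m$ nor $n$.

By symmetry we may now assume that $m=Md$. As the exponent is $1$, we then have $n=Nd+\nu$ with $d/2\leq\nu<d$. Set $q=\zeta$ and write $k=Kd+\kappa$ with $0\leq\kappa<d$. Since $2n=(2N+1)d+(2\nu-d)$, formula \eqref{eq:lucas} gives
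\begin{equation}\label{eq:Bn}
B_{n,k}(\zeta)=\frac{[\kappa]}{[\nu]}{2N+1\choose N-K}{2\nu-d\brack \nu-\kappa}.
\end{equation}
For $\kappa>\nu$ both sides are zero, because the residue $\nu-\kappa+d$ of $n-k$ exceeds $2\nu-d$. By \eqref{eq:Bn}, the terms of $\Sigma$ with $\kappa=0$ vanish. For $0<\kappa<d$, formulas \eqref{eq:B} and \eqref{eq:lucas} give
\begin{equation}\label{eq:Bm}
B_{m,k}(\zeta)={2M-1\choose M-K-1}\left({d-1\brack \kappa-1}-\zeta^\kappa{d-1\brack \kappa}\right).
\end{equation}
Replace $k$ by $k'=Kd+(d-\kappa)$. By \eqref{eq:Bn} and \eqref{eq:Bm}, each of $[k]$, $B_{m,k}(\zeta)$ and $B_{n,k}(\zeta)$ is multiplied by $-\zeta^{-k}$. Also $1+\zeta^k$ is multiplied by $\zeta^{-k}$, and $\zeta^{jk^2-(\rho+1)k}$ by $\zeta^{(2\rho+2)k}$. So the $k$-th term of \eqref{eq:Sigma} is multiplied by
$$
(-\zeta^{-k})^{2\rho+1}\,\zeta^{-k}\,\zeta^{(2\rho+2)k}=-1 .
$$
The map $k\mapsto k'$ is an involution of the integers in $[1,m]$ not divisible by $d$. Hence $\Sigma$ vanishes at $\zeta$, and $\Sigma/A_{m,n}(q)\in\LL$.

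Next let $s=t=1$, so that $\rho\geq1$. Write $j=\varepsilon+\eta$ with $\varepsilon,\eta\in\{0,1\}$. From \eqref{eq:Sig2} and \eqref{eq:merge} we get
$$
\frac{\Sigma}{A_{m,n}(q)}=\sum_{l\geq1}q^{\theta_\varepsilon(m,n,l)}{m-1\brack l-1}{n-1\brack l-1}\frac{M_{\rho,\eta}(l)}{[l]},
$$
which lies in $\LL^+$ by Theorem~\ref{thm:base}.

Finally let $s+t\geq3$, and take $m=n=2$ and $j=0$. Here $B_{2,1}(q)=1+q^2$, $B_{2,2}(q)=1$ and $A_{2,2}(q)=(1+q^2)[3]$, so
\begin{equation}\label{eq:neg}
q^{2\rho+2}\,\frac{\Sigma}{A_{2,2}(q)}=\frac{(1+q)^r+q^{\rho+1}(1+q)(1+q^2)^{s+t-1}}{1+q+q^2}.
\end{equation}
If $s+t$ is odd, take $r=0$. Then $\rho\geq1$, and \eqref{eq:neg} begins $1-q+\cdots$. If $s+t$ is even, take $r=1$. Then $\rho\geq2$, and \eqref{eq:neg} begins $1-q^2+\cdots$. \qed

\section{The Sums for Small Parameters}\label{sec:small}
Table~\ref{tab:c} lists the first coefficients $c_{r,i}(q)$.

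\begin{table}[h]
\caption{The Laurent polynomials $c_{r,i}(q)$ for $1\leq i\leq r\leq4$.\label{tab:c}}
{\footnotesize
\begin{center}
\begin{tabular}{|l|r|r|r|r|}
\hline
$i\setminus r$ & 1 & 2 & 3 & 4\\\hline
1 & 1 & $q^{-1}$ & $q^{-2}$ & $q^{-3}$\\\hline
2 & & 1 & $q^{-2}(1+3q+q^2)$ & $q^{-4}(1+5q+9q^2+5q^3+q^4)$\\\hline
3 & & & 1 & $q^{-3}(1+3q+6q^2+3q^3+q^4)$\\\hline
4 & & & & 1\\\hline
\end{tabular}
\end{center}
}
\end{table}

Inserting them into \eqref{eq:M0}, we find
\begin{align*}
M_{0,0}(n)&=q^{-n},\\[5pt]
M_{1,0}(n)&=q^{-2n}[n],\\[5pt]
M_{2,0}(n)&=q^{-2n-1}[n]+q^{-3n}[2][n][n-1],\\[5pt]
M_{3,0}(n)&=q^{-2n-2}[n]+q^{-3n-2}(1+3q+q^2)[2][n][n-1]\\
&\qquad+q^{-4n}[2][3][n][n-1][n-2].
\end{align*}
At $q=1$ the first three give the identities quoted at the start of the paper.

When one of the $n_i$ equals $1$, only the term $k=1$ contributes. This already rules out Conjecture~6.4 of~\cite{GW1}.

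\begin{prop}\label{prop:counter}
Let $m=2$ and $(n_1,n_2)=(n,1)$ with $n$ divisible by $3$. Then \eqref{eq:conj64} is not a Laurent polynomial for any $r$ and $j$, and its value at $q=1$ is not an integer.
\end{prop}
\pf We have $\Psi(k)=0$ for $k\geq2$, and
$$
\Psi(1)=\NN(n+1,0)\,\NN(2,n-1)=\frac{[n][n+1]^2[n+2]}{[2]^2[3]}.
$$
Therefore \eqref{eq:conj64} equals
$$
q^{j-r-1}\,\frac{[n+1][n+2]}{[2][3]}.
$$
This has a pole at the primitive cube roots of unity, and its value at $q=1$ is $(n+1)(n+2)/6$. \qed

\medskip
Now let $r=0$ and $n_1=\cdots=n_m=2$. The expressions \eqref{eq:S} and \eqref{eq:T} become, respectively,
$$
q^{j-1}\,\frac{[2][4]^{m-1}+q^{3j-1}}{[3]}\qquad\text{and}\qquad
q^{j-1}\,\frac{[5]^m(1+q^2)^{m-1}+q^{3j-1}}{[3]}.
$$
The first summands in the two numerators are polynomials of degrees $3m-2$ and $6m-2$. Suppose that $j<0$, or that $j>m$ in the first case, or that $j>2m$ in the second. Then $q^{3j-1}$ is an extreme term of the numerator and the adjacent coefficient is zero. Division by $[3]$ therefore produces a coefficient $-1$. So the ranges of positivity in Theorems~\ref{thm:bin} and~\ref{thm:nar} are best possible for every $m$.

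\section{Further Remarks}\label{sec:rem}
The proofs give positivity for each term of Newton's expansion separately. By \eqref{eq:diff},
$$
\frac{\pi_i(x_k)}{[i]!^2}=q^{-ik}{k\brack i}{k+i-1\brack i},
$$
and by Lemma~\ref{lem:newton} the sum of this function against $q^{-k}[2k]e_l(k)$ is $q^{-(i+1)l}{l\brack i}$. The substitution $q\to q^{-1}$ and Lemma~\ref{lem:twist} apply exactly as in Theorem~\ref{thm:base}. Hence Corollary~\ref{cor:pos} holds for these weights too, and we have the following refinement.

\begin{thm}
For every $i\geq0$, Theorems~{\rm\ref{thm:bin}} and~{\rm\ref{thm:nar}} remain true when $W_{r,j}(k)$ is replaced by
$$
[2k]\,q^{jk^2-(i+1)k}{k\brack i}{k+i-1\brack i}.
$$
\end{thm}

Two questions are left open. The first is to find all pairs $(n_1,n_m)$ for which \eqref{eq:conj64} always belongs to $\LL$; Corollary~\ref{cor:nar} and Proposition~\ref{prop:counter} give only partial answers. The second concerns Theorem~\ref{thm:cat}, whose counterexamples have $r\leq1$. We do not know whether $\Sigma/A_{m,n}(q)$ belongs to $\LL^+$ for $0\leq j\leq s+t$ once $r$ is large in terms of $s+t$.

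\end{document}
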